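\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\def \Aut{\operatorname{Aut}}
\def \End{\operatorname{End}}
\def \Hom{\operatorname{Hom}}
\def \ad{\operatorname{ad}}
\def \UT{{\rm UT}}
\def \ga{\gamma}
\def \F{{\mathbb F}}
\def \Q{{\mathbb Q}}
\def \Z{{\mathbb Z}}
\def \ff{{\mathfrak f}}
\def \fn{{\mathfrak n}}
\def \fu{{\mathfrak u}}
\def \fL{{\mathfrak L}}
\def \prf{\noindent{\bf Proof: }}
\def \qed{\hspace*{\fill}$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\pagestyle{myheadings} \markright{STABILITY GROUPS}

\title{Derived length and nilpotency class of stability groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
The largest derived length of the stability group of a subgroup chain of length $m\ge 2$ is shown to be $1+\lceil\log_2(m-1)\rceil$.
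For torsion-free groups, and for finite $p$-groups with $p$ large in terms of $m$, P.~Hall's quadratic bound for the nilpotency class is replaced by the exact value $2m-3$.
A linear bound, valid for all primes, is given for soluble groups of bounded derived length.

\tableofcontents

\newpage
\section*{Introduction}

The stability group of a chain of subgroups
$$
G=G_0\ge G_1\ge\dots\ge G_m=1
$$
consists of all automorphisms of $G$ which fix each coset of $G_{i+1}$ in $G_i$ for every $i$.
Kaloujnine \cite{Kal} showed that it is nilpotent of class at most $m-1$ if the $G_i$ are normal in $G$.
For an arbitrary chain he proved that it is soluble of derived length at most $m-1$, and remarked that this result is probably not final.
P.~Hall \cite{Hall,Edm} then found that the stability group is always nilpotent, of class at most $m(m-1)/2$, and deduced the bound $\lfloor\log_2 m(m-1)\rfloor$ for its derived length.
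The class has been studied further by Hurley \cite{Hur}, and infinite series are treated in \cite{HH,CP,Weh}.
To our knowledge, the general bounds for the class in the literature are all quadratic in $m$.
Normal chains, on the other hand, only give examples of class $m-1$ and derived length $\lceil\log_2m\rceil$.
This leaves the problem of finding the true bounds.

We solve this problem for the derived length.
The answer is
$$
1+\lceil\log_2(m-1)\rceil
$$
for every $m\ge2$, which is asymptotically half of Hall's bound.
The reason is that the term $\ga_{m-1}(A)$ of the lower central series of a stability group $A$ is always abelian.
The method is to compare $A$ with one conjugate $A^g$, $g\in G$, at a time.
These two groups generate a nilpotent group, so that self-centralizing abelian normal subgroups and the Mal'cev correspondence become available, although $G$ is arbitrary.

For the class we show that $\ga_{2m-2}(A)$ has finite exponent bounded in terms of $m$.
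Hence the class is at most $2m-3$ if $G$ or $A$ has no torsion at finitely many primes depending on $m$.
Next we estimate the action of powers of the augmentation ideal on groups of cocycles.
With no hypothesis on torsion, this gives a class less than $5dm$ if $G$ is soluble of derived length $d\ge 1$.
In the last section we construct a chain of length $m$ which is stabilized by the group of unitriangular matrices of size $2m-2$.
It follows that the bound for the derived length and the bound $2m-3$ are attained, and that a torsion-free group embeds in the stability group of a chain of length $m$ if and only if it is nilpotent of class at most $2m-3$.

One case of the problem for the class is not settled here.
If $G$ and $A$ have torsion at small primes and there is no bound on the derived length of $G$, we do not know whether the class is bounded by a linear function of $m$.

\section{General groups}

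We fix an integer $m\ge2$ and write
$$
r=m-1.
$$
Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed.
For subgroups $H,A$ of a group we put $[H,{}_0A]=H$ and $[H,{}_{i+1}A]=[[H,{}_iA],A]$.
The lower central series is $\ga_q(A)=[A,{}_{q-1}A]$ and the derived series is denoted by $A^{(q)}$.
Recall that $A^{(q)}\le\ga_{2^q}(A)$.

We say that a subgroup $A$ of $\Aut(G)$ \emph{stabilizes} the chain $G=G_0\ge\dots\ge G_m=1$ if, in the semidirect product $G\rtimes A$, one has $[G_i,A]\le G_{i+1}$ for $0\le i<m$.
The stability group is the largest such $A$.
If $A$ stabilizes the chain, then $L=[G,A]$ satisfies $[L,{}_rA]=1$.
Since $L$ is normal in $G\rtimes A$, we get
\begin{equation}\label{conj}
[L,{}_rA^g]=1\qquad\text{for every }g\in G.
\end{equation}

Let $I_A$ denote the augmentation ideal of the group ring $\Z[A]$.
An $A$-module $M$ is said to have \emph{length at most} $q$ if $I_A^qM=0$.
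In that case $\ga_q(A)$ acts trivially on $M$, because $\ga_q(A)\subset 1+I_A^q$.
An abelian subgroup $V$ which is normalized by $A$ is an $A$-module via $a\cdot v=ava^{-1}$, and then $I_A^qV=[V,{}_qA]$.

We shall use two classical theorems.
\begin{itemize}
\item (Hall \cite[Theorem 1]{Hall}.) A group of automorphisms which stabilizes a chain of length $m$ is nilpotent of class at most $m(m-1)/2$.
\item (Baer \cite{Baer}, see also \cite[Section 12.2]{Rob}.) Two finitely generated nilpotent subnormal subgroups of a group generate a nilpotent group.
\end{itemize}

\begin{lemma}\label{nilp}
Let the group $P$ be generated by two finitely generated nilpotent subgroups $A$ and $B$.
Suppose that $N$ is a normal subgroup of $P$ with
$$
P=NA=NB\qquad\text{and}\qquad [N,{}_rA]=[N,{}_rB]=1.
$$
\begin{enumerate}[\rm (a)]
\item The group $P$ is nilpotent.
\item Let $V$ be maximal among the abelian normal subgroups of $P$ contained in $N$.
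Then $C_N(V)=V$, and both $\ga_r(A)$ and $\ga_r(B)$ centralize $V$.
\end{enumerate}
\end{lemma}

\prf
(a) The groups $N_i=[N,{}_iA]$ form a descending chain and are normalized by $A$.
The group $N_{i+1}$ is normal in $N_iA$, and the images of $N_i$ and $A$ in the quotient commute.
So $N_{i+1}A$ is normal in $N_iA$.
As $N_0A=P$ and $N_rA=A$, the group $A$ is subnormal in $P$.
The same holds for $B$, and Baer's theorem applies.

(b) The first claim follows by a standard argument.
The group $C_N(V)$ is normal in $P$.
If it were larger than $V$, then by (a) it would contain an element $x\notin V$ which is central modulo $V$.
The group $\langle V,x\rangle\le N$ would be abelian and normal in $P$, contrary to the choice of $V$.
The second claim holds because $V$ has length at most $r$ as an $A$-module and as a $B$-module.
\qed

Now let $A\le\Aut(G)$ be finitely generated and stabilize a chain of length $m$.
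For a given $g\in G$ we set
\begin{equation}\label{setup}
B=A^g,\qquad P=\langle A,B\rangle,\qquad N=P\cap[G,A].
\end{equation}
Then $N$ is normal in $P$.
For $a\in A$ one has $a^{-1}a^g=[a,g]\in N$, so that $P=NA=NB$.
By Hall's theorem and (\ref{conj}), all hypotheses of Lemma \ref{nilp} are satisfied.

\begin{theorem}\label{abelian}
Let $A\le\Aut(G)$ stabilize a chain of length $m$.
\begin{enumerate}[\rm (a)]
\item For each $g\in G$ the map
$$
\delta_g:\ga_{m-1}(A)\to G,\qquad \delta_g(w)=[w,g],
$$
is a homomorphism with abelian image.
\item The group $\ga_{m-1}(A)$ is abelian.
Consequently, the derived length of $A$ is at most $1+\lceil\log_2(m-1)\rceil$.
\end{enumerate}
\end{theorem}

\prf
(a) Any two elements of $\ga_r(A)$ lie in $\ga_r(A_0)$ for some finitely generated subgroup $A_0$ of $A$.
So we may assume that $A$ is finitely generated.
We use the notation (\ref{setup}) and choose $V$ as in Lemma \ref{nilp}.
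Let $w\in\ga_r(A)$.
Then $w^g\in\ga_r(B)$, so both $w$ and $w^g$ centralize $V$.
Hence
\begin{equation}\label{inV}
\delta_g(w)=w^{-1}w^g\ \in\ C_N(V)=V.
\end{equation}
A second element $w'\in\ga_r(A)$ centralizes $V$ as well, so
$$
[ww',g]=[w,g]^{w'}[w',g]=[w,g]\,[w',g].
$$

(b) By (a), the commutator subgroup of $\ga_r(A)$ lies in the kernel of every $\delta_g$.
So it fixes every element of $G$, which means that it is trivial.
If $2^q\ge r$, then $A^{(q)}\le\ga_r(A)$ and therefore $A^{(q+1)}=1$.
\qed

\subsection{Lie algebras}

We apply the notation for commutators and for the lower central series to Lie algebras as well.

\begin{lemma}\label{lie}
Let $s,t:\ff\to\fu$ be homomorphisms of Lie algebras which agree modulo an ideal $\fn$ of $\fu$.
If
$$
[\fn,{}_r\,s(\ff)]=[\fn,{}_r\,t(\ff)]=0,
$$
then $s$ and $t$ agree on $\ga_{2r}(\ff)$.
\end{lemma}

\prf
The linear map $D=t-s$ takes values in $\fn$ and satisfies
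$$
D[w,a]=[Dw,t(a)]+[s(w),Da].
$$
Let $w\in\ga_r(\ff)$.
By the Jacobi identity, $\ad s(w)$ is a linear combination of products of $r$ operators of the form $\ad s(x)$ with $x\in\ff$.
So it vanishes on $\fn$, and we get $D[w,a]=[Dw,t(a)]$.
Applying this $r$ times, we find
$$
D[w,a_1,\dots,a_r]=[Dw,t(a_1),\dots,t(a_r)]=0
$$
for all $a_1,\dots,a_r\in\ff$.
The elements $[w,a_1,\dots,a_r]$ span $\ga_{2r}(\ff)$.
\qed

We recall the Mal'cev correspondence, see \cite[Chapter 6]{Seg} or \cite[Chapter 10]{Khu}.
For a finitely generated nilpotent group $H$ let $\fL(H)$ be the rational Lie algebra attached to the quotient of $H$ by its torsion subgroup.
This is a functor, and there is a natural map $\log:H\to\fL(H)$.
It has the following properties.
\begin{itemize}
\item Subgroups give subalgebras, and commuting subgroups give commuting subalgebras.
A normal subgroup $N$ gives an ideal, and $\fL(H/N)=\fL(H)/\fL(N)$.
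\item One has $\log x=\log y$ if and only if $x^{-1}y$ has finite order.
\item The map $\log$ sends $\ga_q(H)$ into $\ga_q(\fL(H))$.
\end{itemize}
If $N$ and $A$ are subgroups of $H$, then the first property, applied to the group $\langle N,A\rangle/[N,A]$, shows that
\begin{equation}\label{malcev}
[\fL(N),\fL(A)]\subset\fL([N,A]).
\end{equation}

\subsection{Bounded exponent}

\begin{theorem}\label{exponent}
There is a natural number $e=e(m)$ with the following property.
If $A\le\Aut(G)$ stabilizes a chain of length $m$, then
$$
w^e=1\qquad\text{and}\qquad [w,g]^e=1
$$
for all $w\in\ga_{2m-2}(A)$ and $g\in G$.

In particular, if one of the groups $A$ and $G$ has no non-trivial element of order dividing $e$, then $A$ has class at most $2m-3$.
\end{theorem}

\prf
We construct a universal group for the situation (\ref{setup}).
Let $F$ be the free group on $x_1,\dots,x_{2r}$ and let $s,t:F\to F*F$ be the inclusions of the two free factors.
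Let $K$ be the normal closure of the elements $s(x_i)^{-1}t(x_i)$.
Then $s$ and $t$ agree modulo $K$, and $F*F=Ks(F)=Kt(F)$.
Put $c=m(m-1)/2$ and let $U$ be the quotient of $F*F$ by the normal closure of the four subgroups
$$
[K,{}_r\,s(F)],\qquad [K,{}_r\,t(F)],\qquad s(\ga_{c+1}(F)),\qquad t(\ga_{c+1}(F)).
$$
Write $\bar F=F/\ga_{c+1}(F)$ and let $\bar K$ be the image of $K$ in $U$.
We denote the induced maps $\bar F\to U$ again by $s$ and $t$.
By Lemma \ref{nilp} (a), the finitely generated group $U$ is nilpotent.

Let $\ff=\fL(\bar F)$, $\fu=\fL(U)$ and $\fn=\fL(\bar K)$.
The two homomorphisms $\ff\to\fu$ given by $s$ and $t$ agree modulo $\fn$.
By (\ref{malcev}) and induction on $i$ we have
$$
[\fn,{}_i\,s(\ff)]\subset\fL\big([\bar K,{}_i\,s(\bar F)]\big),
$$
and for $i=r$ the right hand side is zero.
The same holds for $t$.
By Lemma \ref{lie}, the two homomorphisms agree on $\ga_{2r}(\ff)$.
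Let $u$ be the image of $[x_1,\dots,x_{2r}]$ in $\bar F$.
As $\log u$ lies in $\ga_{2r}(\ff)$, we get $\log s(u)=\log t(u)$.
Hence the element
$$
z=s(u)^{-1}t(u)
$$
of $U$ has finite order.
Let $e$ be this order.
It depends on $m$ only.

Now let $A$ and $G$ be as in the theorem, and let $g\in G$ and $a_1,\dots,a_{2r}\in A$.
Consider the homomorphism $F*F\to G\rtimes A$ given by
$$
s(x_i)\mapsto a_i,\qquad t(x_i)\mapsto a_i^g.
$$
It maps $K$ into the normal subgroup $[G,A]$.
By (\ref{conj}) and Hall's theorem it factors through $U$.
The image of $z$ is $\delta_g([a_1,\dots,a_{2r}])$, so the order of this element divides $e$.

The commutators $[a_1,\dots,a_{2r}]$ generate $\ga_{2r}(A)$, and by Theorem \ref{abelian} the map $\delta_g$ is a homomorphism with abelian image.
Therefore
$$
\delta_g(w^e)=\delta_g(w)^e=1
$$
for every $w\in\ga_{2r}(A)$.
Since $g$ is arbitrary, $w^e=1$.
Under the hypothesis of the last assertion we get $w=1$, or $[w,g]=1$ for all $g$, which again means $w=1$.
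\qed

\section{Soluble groups}

In this section no assumption on torsion is made.
As in the work of Kaloujnine and Hall, we describe automorphisms by cocycles.
The point is to bound the length of a module of cocycles by a linear function of the lengths of the group and of the coefficients.

\subsection{Cocycles}

Let $A$ be any group.
The length of an $A$-module does not increase on passing to submodules or quotients, and it is subadditive in short exact sequences.
For $A$-modules $M$ and $M'$, the group $\Hom(M,M')$ of additive maps is an $A$-module via $a\cdot\varphi=a\circ\varphi\circ a^{-1}$.
The next lemma is well known.

\begin{lemma}\label{hom}
Let $q,q'\ge1$.
If $M$ has length at most $q$ and $M'$ has length at most $q'$, then $\Hom(M,M')$ has length at most $q+q'-1$.
\end{lemma}

\prf
Write $I=I_A$ and put $I^j=\Z[A]$ for $j\le0$.
For $j\in\Z$ let $E_j$ be the group of all $\varphi$ with $\varphi(I^iM)\subset I^{i+j}M'$ for every $i\ge0$.
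Then $E_{1-q}=\Hom(M,M')$ and $E_{q'}=0$.
The identity
$$
a\circ\varphi\circ a^{-1}-\varphi=(a-1)\circ\varphi\circ a^{-1}+\varphi\circ(a^{-1}-1)
$$
shows that $IE_j\subset E_{j+1}$.
\qed

Let $A$ act on a group $X$ and let $M$ be an $X\rtimes A$-module.
We write $M^X$ for the $X$-invariants and $Z^1(X,M)$ for the group of maps $f:X\to M$ with $f(xy)=f(x)+xf(y)$.
The latter is an $A$-module via $(a\cdot f)(x)=af(a^{-1}xa)$.

\begin{proposition}\label{cocycles}
Suppose that $X$ is soluble of derived length at most $d$, that $[X,{}_rA]=1$, and that $M$ has length at most $r$ as an $A$-module.
Then $Z^1(X,M)$ has length at most $d(5r-3)$.
\end{proposition}

\prf
For $d=0$ the module is zero.
Let $d=1$, so $X$ is abelian.
A cocycle $f$ corresponds to the $\Z[X]$-linear map $\tilde f:I_X\to M$ with $\tilde f(x-1)=f(x)$.
The action of $X$ gives an $A$-equivariant map $I_X\to\End(M)$.
Let $E$ be its image.
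By Lemma \ref{hom}, the module $E$ has length at most $2r-1$.

Suppose that $\xi\in I_X$ acts as zero on $M$.
As $\Z[X]$ is commutative, for every $\eta\in I_X$ we have
$$
\eta\tilde f(\xi)=\tilde f(\eta\xi)=\tilde f(\xi\eta)=\xi\tilde f(\eta)=0.
$$
So $\tilde f(\xi)$ lies in $M^X$, and $\tilde f$ induces an additive map $E\to M/M^X$.
This map is zero if and only if $f$ takes its values in $M^X$, in which case $f$ is a homomorphism.
We obtain an exact sequence of $A$-modules
$$
0\to\Hom(X,M^X)\to Z^1(X,M)\to\Hom(E,M/M^X).
$$
By Lemma \ref{hom}, the two $\Hom$-groups have length at most $2r-1$ and $3r-2$ respectively.
So $Z^1(X,M)$ has length at most $5r-3$.

For $d>1$ let $Y=X^{(d-1)}$.
This is an abelian normal subgroup of $X$ which is stable under $A$.
A cocycle which vanishes on $Y$ factors through $X/Y$ and takes values in $M^Y$.
Thus restriction to $Y$ gives an exact sequence of $A$-modules
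$$
0\to Z^1(X/Y,M^Y)\to Z^1(X,M)\to Z^1(Y,M),
$$
and the claim follows by induction on $d$.
\qed

\subsection{A linear bound}

\begin{theorem}\label{soluble}
Let $A\le\Aut(G)$ stabilize a chain of length $m$ and let $d\ge1$.
Suppose that every nilpotent subgroup of $[G,A]$ has derived length at most $d$.
Then the class of $A$ is at most
$$
2m-3+(d-1)(5m-8).
$$
\end{theorem}

{\bf Remark.}
The hypothesis holds if $G$ is soluble of derived length $d$.
If $G\ne1$ is finite, then its nilpotent subgroups have class at most $\log_2|G|$, hence derived length at most $1+\log_2\log_2|G|$.
So in this case the class of $A$ is at most
$$
2m-3+(5m-8)\log_2\log_2|G|.
$$
A family of finite examples with class quadratic in $m$ would therefore need groups $G$ of at least doubly exponential order.
\medskip

\prf
We may assume that $A$ is finitely generated.
Put $h=(d-1)(5r-3)$.
We have to show that $\delta_g$ vanishes on $\ga_{2r+h}(A)$ for each $g\in G$.
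Fix $g$ and use the notation (\ref{setup}).
By Lemma \ref{nilp} the group $N$ is nilpotent, so $N^{(d-1)}$ is an abelian normal subgroup of $P$.
We choose the group $V$ of Lemma \ref{nilp} so that it contains $N^{(d-1)}$.
Then $X=N/V$ has derived length at most $d-1$, and $V$ is an $X\rtimes A$-module under conjugation.
By Proposition \ref{cocycles}, the $A$-module $Z^1(X,V)$ has length at most $h$.

For $w\in\ga_r(A)$ and $x\in N$ put
$$
f_w(x)=wxw^{-1}x^{-1}.
$$
As $w$ lies in the normal subgroup $C_P(V)$, this element belongs to $C_P(V)\cap N=V$.
It depends only on the coset $xV$.
For $x,y\in N$, $w,w'\in\ga_r(A)$ and $a\in A$ one has
\begin{align*}
f_w(xy)&=f_w(x)\cdot xf_w(y)x^{-1},\\
f_{ww'}(x)&=wf_{w'}(x)w^{-1}\cdot f_w(x)=f_{w'}(x)f_w(x),\\
f_{awa^{-1}}(x)&=af_w(a^{-1}xa)a^{-1}.
\end{align*}
So $w\mapsto f_w$ is an $A$-equivariant homomorphism from $\ga_r(A)$ to $Z^1(X,V)$.
It therefore vanishes on
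$$
W=[\ga_r(A),{}_hA]=\ga_{r+h}(A).
$$
In other words, $W$ centralizes $N$.

Let $w\in W$ and $a\in A$, and put $b=a^g$.
Since $b\in Na$, we have $bwb^{-1}=awa^{-1}$.
It follows that
$$
(awa^{-1})^g=b\,w\,\delta_g(w)\,b^{-1}=awa^{-1}\cdot b\,\delta_g(w)\,b^{-1}.
$$
By (\ref{inV}) the homomorphism $\delta_g$ takes values in $V$, and in module notation the last equation reads
$$
\delta_g(awa^{-1})=a^g\cdot\delta_g(w).
$$
Hence $\delta_g$ maps $[W,{}_iA]$ into $I_B^iV$.
For $i=r$ the latter group is zero, and the former is $\ga_{2r+h}(A)$.
\qed

\section{Unitriangular groups}

Let $k\ne0$ be an associative ring with unit, not necessarily commutative.
Let $\UT_n(k)$ be the group of upper triangular $n\times n$ matrices over $k$ with ones on the diagonal.
It has class $n-1$ and derived length $\lceil\log_2n\rceil$.
In its natural action on $k^n$ it stabilizes a chain of length $n$.
We now show that about half of this length suffices if the chain is not required to be normal.

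\begin{proposition}\label{example}
There is a group $G$ with a chain of length $m$ whose stability group contains $\UT_{2m-2}(k)$.
If the additive group of $k$ is torsion-free, then $G$ can be chosen torsion-free.
If $k=\F_p$, then $G$ can be chosen to be a finite $p$-group.
\end{proposition}

\prf
Let $q\ge2$.
In the polynomial ring $k[y_1,\dots,y_q]$ in central variables consider the homogeneous ideals
$$
D=(y_1-y_2,\dots,y_1-y_q),\qquad J=(y_1^r,\dots,y_q^r),
$$
and let $S$ be the graded ring
$$
S=k[y_1,\dots,y_q]/DJ.
$$
Let $H$ be the subgroup of $\UT_{2r}(S)$ consisting of the matrices whose $(i,j)$-entry is homogeneous of degree $j-i$ for all $i<j$.
The ideals $D$ and $J$ are stable under permutations of the variables.
Let $C=\langle g\rangle$ be a cyclic group of order $q$ or of infinite order, acting on $H$ in such a way that $x^g$ is obtained from $x$ by the substitution $y_1\mapsto y_2\mapsto\dots\mapsto y_q\mapsto y_1$.

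Setting all variables equal to $1$ and sending $g$ to $1$ defines a homomorphism
$$
\pi:H\rtimes C\to\UT_{2r}(k).
$$
It has a homomorphic section $s$ with values in $H$, given by
$$
s(a)_{ij}=a_{ij}\,y_1^{j-i},\qquad i<j.
$$
Let $A$ be the image of $s$ and let $G=G_0$ be the kernel of $\pi$.
The group $A$ acts on $G$ by conjugation.
For $1\le i\le m$ let $G_i$ be the group of all $x\in H$ with
$$
x\equiv1\mod y_1^{i-1}D.
$$
A homogeneous polynomial vanishes at $(1,\dots,1)$ if and only if it lies in $D$.
So $G_1=G\cap H$ and $G=G_1\rtimes C$.
Further $G_m=1$, as $y_1^rD\subset DJ$.

We check that $A$ stabilizes this chain.
Both $G$ and $H$ are normal in $H\rtimes C$, and $A\le H$.
Hence $[G,A]\le G\cap H=G_1$.
For $i\ge1$, $x\in G_i$ and $b\in A$ we have
$$
[x,b]-1=x^{-1}b^{-1}\big((x-1)(b-1)-(b-1)(x-1)\big).
$$
The entries of $b-1$ are divisible by $y_1$, so the entries of this matrix lie in $y_1^iD$.
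This means that $[G_i,A]\le G_{i+1}$.

Next we show that the action is faithful.
Let $a\in\UT_{2r}(k)$ have a non-zero entry $\alpha=a_{ij}$ with $i<j$.
Put $n=j-i$, so that $1\le n\le2r-1$.
The $(i,j)$-entry of $s(a)-s(a)^g$ is $\alpha(y_1^n-y_2^n)$.
Suppose that it is zero in $S$.
We substitute $y_2$ for each of $y_3,\dots,y_q$ and cancel the factor $y_1-y_2$, which is not a zero divisor in $k[y_1,y_2]$.
This gives
$$
\alpha\sum_{\mu+\nu=n-1}y_1^\mu y_2^\nu\ \in\ (y_1^r,y_2^r).
$$
But $n-1\le2r-2$, so the sum contains a monomial with $\mu<r$ and $\nu<r$.
This is a contradiction.
Thus $s(a)$ does not commute with the element $g$ of $G$.

For $k=\F_p$ take $q=p$ and $C$ of order $p$.
Then $H\rtimes C$ is a finite $p$-group.
If $k$ is torsion-free as an additive group, take $q=2$ and $C$ infinite.
Then the additive group $D/DJ\cong k[y_1,y_2]/J$ is torsion-free.
Raising a unitriangular matrix to the $n$-th power multiplies its first non-zero superdiagonal by $n$.
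So $G_1$ is torsion-free, and hence so is $G=G_1\rtimes C$.
\qed

\begin{theorem}
Let $m\ge2$, and consider the stability groups of chains of length $m$.
\begin{enumerate}[\rm (a)]
\item As $G$ ranges over all groups, the largest derived length of a stability group is
$$
1+\lceil\log_2(m-1)\rceil.
$$
\item As $G$ ranges over all torsion-free groups, the largest class of a stability group is $2m-3$.
The same holds if $G$ ranges over all finite $p$-groups, for any prime $p$ which does not divide $e(m)$.
\item A torsion-free group is isomorphic to a subgroup of a stability group if and only if it is nilpotent of class at most $2m-3$.
\item As $G$ ranges over all soluble groups of derived length at most $d$, where $d\ge1$, the largest class of a stability group is at least $m-1$ and less than $5dm$.
\end{enumerate}
\end{theorem}

\prf
The upper bounds in (a) and (b) are Theorems \ref{abelian} and \ref{exponent}.
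They are attained by Proposition \ref{example} with $k=\Z$ or $k=\F_p$, since $\UT_{2m-2}(k)$ has class $2m-3$ and derived length $\lceil\log_2(2m-2)\rceil=1+\lceil\log_2(m-1)\rceil$.

In (c) the condition is necessary by Theorem \ref{exponent}.
Conversely, let $A$ be torsion-free and nilpotent of class at most $2r-1$.
Let $I$ be the augmentation ideal of $\Q[A]$.
By the theorem of Jennings and Hall, see \cite{Jen} and \cite[Chapter IV]{Pas}, an element $a\in A$ satisfies $a-1\in I^n$ if and only if a positive power of $a$ lies in $\ga_n(A)$.
So $A$ acts faithfully by left multiplication on the vector space $M=\Q[A]/I^{2r}$.
Choose a decomposition $M=M_1\oplus\dots\oplus M_{2r}$ with $I^jM=M_1\oplus\dots\oplus M_{2r-j}$, and let $\varepsilon_1,\dots,\varepsilon_{2r}$ be the corresponding projections in the ring $k=\End_\Q(M)$.
For $a\in A$ one has $\varepsilon_ia\varepsilon_i=\varepsilon_i$, and $\varepsilon_ia\varepsilon_j=0$ for $i>j$.
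Sending $a$ to the unitriangular matrix with entries $\varepsilon_ia\varepsilon_j$ for $i<j$ therefore gives an injective homomorphism $A\to\UT_{2r}(k)$.
Now Proposition \ref{example} applies.

The upper bound in (d) follows from Theorem \ref{soluble}, and the lower bound from the action of $\UT_m(\Z)$ on $\Z^m$.
\qed

\end{document}
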